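# Player-Compatible Learning without Common Priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fudenberg and He (2021) show that a player who is more compatible with a strategy experiments with it more often, provided the players being compared have the same independent prior. We show that sufficiently patient players need not have the same prior. The comparison holds exactly, against every distribution of opponents' play and for any relation between patience and lifespan, under a payoff condition that is generically necessary. With two strategies, priors may also be correlated across strategies. With three, arbitrarily weak correlation can reverse the comparison. We also find the best lower bound on the limiting ratio of the players' experimentation rates, and prove Fudenberg and He's conjecture on nearby priors.

## 1 Introduction

Many equilibrium refinements rest on claims about who is more likely to deviate. Fudenberg and He (2021), henceforth FH, derive such claims from a model in which deviations are experiments. Their main result, Theorem 2, says that if player $i$ is more compatible with a strategy than player $j$ is, then $i$ spends at least as large a share of her life playing it. For rational agents it assumes that the game is "isomorphically factorable," that $i$ and $j$ are equally patient, and that they hold the same prior, which is independent across information sets.

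Nothing in the model coordinates the beliefs of newborn agents in different roles. FH conjecture that slightly different priors would suffice under a stronger form of compatibility. This paper asks how far the assumptions on priors can be removed altogether.

Section 2 defines *separable* games, which include the isomorphically factorable ones, and *strict compatibility*, which only tests independent mixing by the opponents. Section 3 shows that after every history, a patient Bayesian nearly maximizes an index that does not depend on her prior. With two strategies this is true even for correlated priors, where Gittins' theorem does not apply.

Section 4 contains the positive results. Theorem 1 shows that strict compatibility ranks the experimentation of patient agents however much their priors differ, and Proposition 2 gives a converse. Theorem 2 bounds the limiting ratio of experimentation rates below by a constant larger than one, which cannot be improved. Theorem 3 proves FH's conjecture and contains the rational-learning part of their theorem.

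The beer-quiche game of Cho and Kreps (1987) illustrates Theorem 1. The strong sender may start out pessimistic about beer and the weak sender optimistic. Either may believe that receivers who fight quiche-eaters also fight beer-drinkers. If they are patient enough, the strong type still drinks beer at least as often, however the receivers play.

One would like to allow correlated priors with any number of strategies. Section 5 shows that this is impossible.

### 1.1 Related Work

#### 1.1.1 Learning Foundations for Refinements

The steady-state model comes from Fudenberg and Levine (1993), and the comparison of experimentation across types from Fudenberg and He (2018). We use the coupling argument of the latter paper and FH. For Theorem 3 we also use FH's synthetic profiles and mimicking stopping times.

The closest later result is Theorem 2 of Fudenberg and He (2026b). It computes the asymptotic frequency of strictly unprofitable signals in signaling games, allowing type-specific priors that are independent across signals. It concerns *balanced* limits, in which the planning horizon stays proportional to the lifetime. That paper also shows that with much longer lives, senders who mistakenly abandon their best signal can account for almost all uses of another one. Our Theorem 1 is an exact inequality that holds uniformly in opponents' play, needs no balance, and allows interacting players and, with two strategies, correlation. Our Theorem 2 shows that the balanced ratio is a lower bound at every relative rate.

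Our condition on priors is the bounded-density condition of Fudenberg and He (2026a,b), with general measures in place of Dirichlet ones. Fudenberg and Levine (2006) and Clark, Fudenberg, and He (2022) point out that an agent may use one strategy to learn about another. This force drives Theorem 4.

#### 1.1.2 Bandit Problems

Our index is a Kullback-Leibler upper confidence bound, as in Lai and Robbins (1985), Burnetas and Katehakis (1996), and Cappé et al. (2013). Chang and Lai (1987) and Russo (2021) relate such bounds to the Gittins index in one-parameter models. We need an approximation that is uniform over histories, and obtain it from posterior estimates in the spirit of Diaconis and Freedman (1990). For correlated priors we adapt the interchange arguments of Varaiya, Walrand, and Buyukkoc (1985) and Weber (1992).

## 2 Separable Games and Strict Compatibility

### 2.1 The Learning Environment

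Fix a finite game with perfect recall, information sets $\mathcal H$, and action sets $A_h$. Let $d=|\mathcal H|$. As in FH, Nature is an opponent whose play is unknown, and types are separate players. We compare two roles $i$ and $j$, whose strategy sets are identified with a common set $S$, $|S|\ge2$. We fix $s^*\in S$.

A *social distribution* is a profile $\sigma\in\prod_h\Delta(A_h)$. Each period, opponents' actions are drawn from $\sigma$, independently across periods and information sets. By Kuhn's theorem this covers independent mixed strategies. Expected payoffs are $u_p(s,\sigma)$ for $p\in\{i,j\}$.

A *report* on $F\subseteq\mathcal H$ tells the agent the realized cell of a partition of $\prod_{h\in F}A_h$, where each cell fixes the actions at some information sets and leaves the others free. Observing all actions on $F$ is a report, and so is observing the path of play through a subtree.

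**Definition 1.** The game is *separable* if there are pairwise disjoint, possibly empty sets $C_s\subseteq\mathcal H_{-ij}$, $E_{i,s}\subseteq\mathcal H_j$, and $E_{j,s}\subseteq\mathcal H_i$, for $s\in S$, such that:

1. When $p$ plays $s$, she observes only a *common report* on $C_s$, whose partition is the same for both players, and a *private report* on $E_{p,s}$.
2. Her payoff is a function of $s$ and these reports.

In words, different strategies are informative about different parts of the tree. Write $F_p[s]=C_s\cup E_{p,s}$ and $\Theta_{p,s}=\prod_{h\in F_p[s]}\Delta(A_h)$. FH's isomorphically factorable games are separable, with all actions on $F_p[s]$ always reported. Separability also lets one opponent's move block the observation of another's.

An agent survives each period with probability $\gamma\in(0,1)$ and has patience $\delta_p\in[0,1]$. Let
$$\beta_p=\delta_p\gamma,\qquad T_p=1/(1-\beta_p),\qquad L_p=\log T_p .$$
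She has a prior $g_p$ on $\prod_s\Theta_{p,s}$. A policy maps her histories to $S$, and is *optimal* if it maximizes expected $\beta_p$-discounted payoff after every history. Our results hold for every choice of optimal policies.

**Definition 2.** A prior is *admissible* if it has a density, bounded away from zero and infinity, with respect to a product $\bigotimes_h\nu_h$ of full-support probability measures on the sets $\Delta(A_h)$.

All of FH's regular independent priors are admissible, as are all priors with a continuous density that is positive everywhere.

Player $p$'s lifetime play of $s^*$ against $\sigma$ is
$$\phi_p=(1-\gamma)\sum_{t\ge1}\gamma^{t-1}\,\mathbb P_\sigma\{p\text{ plays }s^*\text{ in period }t\}.$$
Say that $i$ *out-experiments* $j$ if, for every $\sigma$ and $t$, the number of times $i$ plays $s^*$ in the first $t$ periods first-order stochastically dominates the number for $j$. Summation by parts then gives $\phi_i\ge\phi_j$ against every $\sigma$.

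### 2.2 Strict Compatibility

**Definition 3.** Player $i$ is *strictly more compatible* with $s^*$ than $j$, written $s_i^*\succ s_j^*$, if $s^*$ is $i$'s unique best response to every social distribution against which it is a best response for $j$.

Define
$$G_p(\sigma)=u_p(s^*,\sigma)-\max_{s\ne s^*}u_p(s,\sigma),\qquad M=\min_\sigma\max\{G_i(\sigma),-G_j(\sigma)\}.$$
By compactness, $s_i^*\succ s_j^*$ if and only if $M>0$. Moreover,
$$G_j(\sigma)>-M\ \Longrightarrow\ G_i(\sigma)\ge M.\tag{1}$$

We also recall the relation from FH's conjecture. For $\lambda\ge0$, write $s_i^*\succsim_\lambda s_j^*$ if the following holds. Whenever $s^*$ is a best response for $j$ to a totally mixed *correlated* profile, it is $i$'s unique best response to every totally mixed correlated profile whose marginal on the other players is within total variation distance $\lambda$ of the first one's. FH's player compatibility is $\succsim_0$.

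Both $\succ$ and $\succsim_0$ hold in the beer-quiche game and in FH's restaurant game. In general neither implies the other, as Examples 1 and 2 show.

**Example 1.** Each player has an outside option worth $0$. Two third parties cooperate with probabilities $\theta_1$ and $\theta_2$. Strategy $s^*$ pays $\theta_1\theta_2-\frac14$ to $j$ and $\frac13-(1-\theta_1)(1-\theta_2)$ to $i$. Since $\theta_1\theta_2(1-\theta_1)(1-\theta_2)\le\frac1{16}$, we have $s_i^*\succ s_j^*$. But $\succsim_0$ fails at a correlated profile where "both cooperate" and "neither cooperates" each have probability close to $\frac12$. ◆

## 3 Optimistic Learning Policies

Given a history $y$, let $n_h$ be the number of times the action at $h$ has been reported and $\hat\theta_h$ its empirical distribution. Let $D_h(\theta_h)=n_h\,\mathrm{KL}(\hat\theta_h\|\theta_h)$. If $n_h=0$, take $\hat\theta_h$ uniform and $D_h=0$.

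**Definition 4.** The *optimistic payoff* of $s$ at level $L$ is
$$U_{p,s}(y,L)=\max\Big\{u_p(s,\theta):\theta\in\Theta_{p,s},\ \sum_{h\in F_p[s]}D_h(\theta_h)\le L\Big\}.$$
A policy is *$\epsilon$-optimistic at level $L$* if after every history it plays a strategy whose optimistic payoff is within $\epsilon$ of the highest.

In words, each strategy is evaluated under the most favorable hypothesis whose likelihood is at least $e^{-L}$ times the maximum. The prior plays no role.

**Proposition 1.** *In a separable game, let $g_p$ be admissible. Suppose either $|S|=2$ or $g_p$ is independent across strategies. For every $\epsilon>0$ there is $\bar\beta<1$ such that, if $\beta_p\ge\bar\beta$, every optimal policy is $\epsilon$-optimistic at level $L_p$.*

All proofs are in the Appendix. The difficulty with correlation is that playing one strategy changes beliefs about the other. We handle it by finding one stopping rule that is profitable under every belief that data on the other strategy could induce.

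The next lemma is FH's coupling result. It does not need the policies to be index policies.

**Lemma 1.** *Suppose the following holds for every $s\ne s^*$: if $j$ plays $s^*$ after $y_j$, and $y_i$ has the same sequences of common reports as $y_j$ for both $s^*$ and $s$, then $i$ does not play $s$ after $y_i$. Then $i$ out-experiments $j$.*

## 4 Compatibility and Experimentation under Different Priors

### 4.1 Patient Agents

This is the main result of the paper.

**Theorem 1.** *Suppose the game is separable and $s_i^*\succ s_j^*$. Let $g_i$ and $g_j$ be any admissible priors. If $|S|\ge3$, suppose each is independent across strategies. Then there are $\bar\beta<1$ and $c>0$ such that $i$ out-experiments $j$ whenever $\beta_i,\beta_j\ge\bar\beta$ and $|L_i/L_j-1|\le c$. In particular, $\phi_i\ge\phi_j$ against every social distribution.*

The threshold does not depend on $\sigma$, so the inequality holds in every steady state. The players' horizons need not be equal: $T_i$ can lie anywhere between $T_j^{1-c}$ and $T_j^{1+c}$.

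**Proposition 2.** *Let the game be separable and the priors as in Theorem 1. If $M<0$, there is a social distribution against which $\phi_i\to0$ and $\phi_j\to1$ as $\beta_i,\beta_j\to1$.*

Adding $t$ to $i$'s payoffs from $s^*$ and subtracting $t$ from $j$'s raises $M$ by $t$. So $M=0$ only on a closed null set of payoffs. Outside that set, strict compatibility is necessary and sufficient for the comparison. In particular, the correlated profiles in FH's definition are not needed for patient agents.

### 4.2 The Ratio of Experimentation Rates

Refinements use the comparison when $s^*$ is off the path. There the inequality can be strengthened. Fix $\sigma$, let $v_p=\max_su_p(s,\sigma)$, and define
$$I_p=\inf\Big\{\sum_{h\in F_p[s^*]}\mathrm{KL}(\sigma_h\|\theta_h):u_p(s^*,\theta)\ge v_p\Big\}.$$
Define $\bar I_p$ in the same way with a strict inequality, and let $\inf\emptyset=\infty$. Thus $\bar I_p<\infty$ means that some response to $s^*$ would make it strictly profitable for $p$.

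**Theorem 2.** *Under the assumptions of Theorem 1, suppose all actions on $F_p[s]$ are always reported and $\delta_i=\delta_j=\delta$. Let $\sigma$ satisfy $G_i(\sigma)<0$ and $\bar I_i<\infty$. Along any sequence with $(\delta,\gamma)\to(1,1)$ and social distributions converging to $\sigma$,*
$$\liminf\frac{\phi_i}{\phi_j}\ \ge\ \frac{I_j}{\bar I_i}\ >\ 1 .$$
*If $(1-\delta)/(1-\gamma)$ is bounded and $I_p=\bar I_p$ for both players, the ratio converges to this bound.*

For signaling games with independent priors, the last sentence is due to Fudenberg and He (2026b). At other rates, most plays of $s^*$ may come from agents who are stuck on it after bad luck with their other strategies. We show that this happens infinitely more often to $i$ than to $j$.

### 4.3 Nearby Priors and Any Level of Patience

**Theorem 3.** *Suppose the game is separable and $s_i^*\succsim_\lambda s_j^*$. Let each prior be a product $\bigotimes_hg_p^h$ of full-support measures. Then $i$ out-experiments $j$ for every common $\beta\in[0,1)$ under either of the following conditions:*

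*(a) For each $s$, the marginal of $g_i$ on $C_s$ has a density $f$ with respect to that of $g_j$, with $\inf f\ge(1-\lambda/2)\sup f$.*

*(b) $\lambda>0$, and for each $h\in\bigcup_sC_s$, $g_i^h$ lies in a weak neighborhood of $g_j^h$ that depends only on the game, $g_j$, and $\lambda$.*

The rational-learning part of FH's theorem is the case $\lambda=0$ of (a). Part (b) proves their conjecture with closeness measured in the weak topology, uniformly in patience.

## 5 Limits of the Comparison

We first show that Theorem 1 needs strictness, separability, and patience.

**Example 2.** In FH's anti-monotonic link-formation game, **Inactive** pays $0$, while **Active** pays $16\theta_1-4\theta_2$ to $i$ and $11\theta_1-9\theta_2$ to $j$. Here $\theta_k$ is the probability that partner $k$ is active. The relation $\succsim_0$ holds for **Active**, but $M=0$. Suppose both partners are always inactive.

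With a uniform prior, $j$ expects $2/(n+2)>0$ after $n$ trials, so $\phi_j=1$. Give $i$ independent priors, uniform on $\theta_1$ and Beta$(5,1)$ on $\theta_2$. After $n$ trials she expects $16/(n+2)-20/(n+6)\sim-4/n$. For large $n$ this stays negative until she sees a link. A link appears within $t$ more periods with probability at most $6t/n$, and her expected payoff at that date is at most $16(t+1)/n$. So continuing is worth at most $-4/n+O(n^{-2})$, and she eventually quits. Thus $\phi_i<\phi_j$ at every level of patience. ◆

**Example 3.** Strategy $s^*$ pays $2\theta-1$ to $j$ and $2\theta-\frac12$ to $i$, and the only other strategy pays $0$. Then $s_i^*\succ s_j^*$. If both strategies reveal the opponent's action, agents are myopic. If $j$'s prior mean exceeds $\frac12$ and $i$'s is below $\frac14$, then $\phi_i=0<\phi_j$ against $\theta=0$. If only $s^*$ reveals the action, the game is separable, and the same reversal occurs at $\beta=0$. ◆

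The remaining assumption is independence across strategies when $|S|\ge3$. It cannot be dropped, even with a common prior.

**Theorem 4.** *Fix $\kappa\in(0,1)$. Each of the following occurs in a separable game with $|S|=3$, $s_i^*\succ s_j^*$, and $s_i^*\succsim_0s_j^*$, under a common admissible prior whose density lies in $[1-\kappa,1+\kappa]$.*

*(a) The prior has a polynomial Lebesgue density, and along a sequence $\beta\to1$ we have $\phi_i=0<\phi_j$ against every totally mixed social distribution.*

*(b) All assumptions of Theorem 2 other than independence hold, and $\phi_i/\phi_j\to0$.*

In both cases $j$ uses $s^*$ to learn about a third strategy that does not interest $i$. In (a), $s^*$ is dominated for both players. Part (b) shows that the failure does not depend on this.

## 6 Concluding Discussion

For patient agents, cross-player restrictions on trembles do not require a common prior. In separable games they generically reduce to a comparison of best responses to independent mixed strategies. Independence across strategies can be dropped when there are two strategies, and not when there are three.

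The prior in Theorem 4(b) is not smooth, and $j$ has two best responses at the limiting distribution. We have not settled whether Theorem 2 extends to correlated priors and many strategies when densities are smooth or best responses are unique. Like FH, we establish restrictions on experimentation, and do not claim that steady states converge to player-compatible equilibria.

# Appendix

## A Patient Bayesians Are Optimistic

Except in the proof of Theorem 4, payoffs are normalized to $[0,1]$. Write $\|\cdot\|$ for total variation distance.

Fix a player and a strategy, and drop their subscripts. Let $X_t$ be the payoff from the $t$-th further use of the strategy. For a stopping time $\tau\ge1$, let $\ell_\tau(\theta)=\mathbb E_\theta\sum_{t\le\tau}\beta^{t-1}\in[1,T]$. Since $\{\tau\ge t\}$ is independent of $X_t$ given $\theta$,
$$\mathbb E_\theta\sum_{t\le\tau}\beta^{t-1}(X_t-x)=(u(\theta)-x)\,\ell_\tau(\theta).\tag{2}$$

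We use the theorem of Gittins (1979). If beliefs are independent across strategies, a policy is optimal if and only if it always plays a strategy with the highest index $\sup_\tau\mathbb E[u\ell_\tau]/\mathbb E[\ell_\tau]$. The supremum is attained, and randomized stopping does not raise it.

Note that $|u(\theta)-u(\theta')|\le\sum_h\|\theta_h-\theta_h'\|$. Each $D_h$ is convex and vanishes at $\hat\theta_h$, and Pinsker's inequality gives $D_h(\theta_h)\ge2n_h\|\theta_h-\hat\theta_h\|^2$. Moving a maximizer toward $\hat\theta$ shows that, for $L\le L'$,
$$0\le U(y,L')-U(y,L)\le d\,(1-L/L').\tag{3}$$

### A.1 Posterior Tails

Let $\nu_y$ be the posterior obtained from $\bigotimes_h\nu_h$. It is a product measure whose $h$-th factor is proportional to $e^{-D_h}\nu_h$.

Fix $\epsilon\in(0,1)$, and set
$$r=\frac{\epsilon}{2d},\qquad\eta=\frac{r^3}{4d},\qquad Q_h(q)=(1-\eta)q+\eta\Delta(A_h).$$
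Let $m\in(0,\frac12]$ be a lower bound on $\nu_h(Q_h(q))$ over all $h$ and $q\in\Delta(A_h)$. It exists because there are finitely many nonempty open sets such that each $Q_h(q)$ contains one of them. For the same reason, one $m$ serves on a weak neighborhood of the $\nu_h$. On $Q_h(q)$ we have
$$\|\theta_h-q\|\le\eta,\qquad D_h(\theta_h)\le D_h(q)+2\eta n_h.\tag{4}$$

**Lemma 2.** *If $L=\log T\ge\log(2/m)$, then for every $y$, with $U=U(y,L)$,*
$$\nu_y\{u>U+\epsilon\}\le(2/m)^d\,T^{-1-r/2},\qquad\nu_y\{u\ge U-\epsilon\}\ge m^d\,T^{-1+r/2}.$$

*Proof.* By (4) with $q=\hat\theta_h$, the integral $\int e^{-D_h}d\nu_h$ lies in $[me^{-2\eta n_h},1]$. Call $\theta_h$ *far* if $\|\theta_h-\hat\theta_h\|>r$. At far points $D_h\ge2n_hr^2$, so $2\eta n_h\le rD_h/2$. There the posterior density with respect to $\nu_h$ is at most
$$m^{-1}e^{-(1-r/2)D_h}\le m^{-1}e^{-n_hr^2}.\tag{5}$$

For the first bound, let $\tilde D_h$ equal $D_h$ at far points and $0$ elsewhere. By (5), $e^{(1-r/2)\tilde D_h}$ has posterior mean at most $2/m$. Independence and Markov's inequality give
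$$\nu_y\Big\{\sum_h\tilde D_h>\frac L{1-r}\Big\}\le(2/m)^de^{-(1+r/2)L}.$$
For $\theta$ outside this event, let $\theta_h'=(1-r)\theta_h+r\hat\theta_h$ if $\theta_h$ is far, and $\theta_h'=\hat\theta_h$ otherwise. Then $\sum_hD_h(\theta_h')\le L$ and $\|\theta_h-\theta_h'\|\le r$, so $u(\theta)\le U+\epsilon$.

For the second bound, let $q$ attain $U$. We bound the posterior probability of $\|\theta_h-q_h\|\le2r$ in two cases.

- If $n_h>L/r^2$, then $q_h$ is not far, and by (5) the far points have probability at most $e^{-L}/m\le\frac12$. So the probability is at least $\frac12\ge m$.
- If $n_h\le L/r^2$, apply (4) at $(1-r)q_h+r\hat\theta_h$. The probability is at least $m\exp\{-(1-r)D_h(q_h)-rL/(2d)\}$.

The product of these bounds is at least $m^de^{-(1-r/2)L}$. On the intersection of the events, $u\ge U-2rd=U-\epsilon$. ∎

### A.2 A Stopping Rule for All Nearby Beliefs

Call a belief *$R$-close* to $\nu_y$ if it has a density $f$ with respect to $\nu_y$ such that $\sup f\le R\inf f$.

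**Lemma 3.** *For $T$ above a threshold depending only on $\epsilon,d,m,R$, the following hold for every $y$.*

*(a) If $x\ge U+2\epsilon$, then $\mathbb E\sum_{t\le\tau}\beta^{t-1}(X_t-x)<0$ for every stopping time $\tau\ge1$ and every belief $R$-close to $\nu_y$.*

*(b) If $x\le U-3\epsilon$, there is a stopping time $\rho\ge1$ with the following property. Let $y'$ be $y$ or an extension of it at which $\rho$ has not stopped. Under every belief $R$-close to $\nu_{y'}$, the expected discounted sum of $X_t-x$ over the remaining periods up to $\rho$ is strictly positive.*

*Proof.* (a) The right side of (2) is at most $-\epsilon$ where $u\le U+\epsilon$, and at most $T$ elsewhere. By Lemma 2 the latter set has probability at most $R(2/m)^dT^{-1-r/2}$.

(b) Let $\tilde u=(u-x)^+-R(x-u)^+$. Let $\tau$ be the first $t$ at which $Z_t=\sum_{k\le t}(X_k-x-\epsilon)$ falls below $-1/\epsilon$.

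If $u(\theta)\le x$, Wald's identity gives $\ell_\tau(\theta)\le\mathbb E_\theta\tau\le2/\epsilon^2$. If $u(\theta)\ge U-\epsilon$, the drift of $Z_t$ is at least $\epsilon$, so $e^{-8\epsilon Z_t}$ is a supermartingale by Hoeffding's lemma. Then $\mathbb P_\theta\{\tau<\infty\}\le e^{-8}$ and $\ell_\tau(\theta)\ge T/2$. By Lemma 2,
$$\int\tilde u\,\ell_\tau\,d\nu_y\ge\epsilon\,m^dT^{r/2}-2R/\epsilon^2,$$
which is positive for large $T$.

Now consider the discounted stopping problem with beliefs $\nu_{y'}$, flow payoff $\tilde u(\theta)$, and stopping payoff $0$. Its value at $y$ is positive. Let $\rho$ be the first time its value is $0$. This rule is optimal from every history, so $\int\tilde u\,\ell_\rho\,d\nu_{y'}>0$ wherever it has not stopped, with $\ell_\rho$ computed from $y'$. For an $R$-close density $f$ we have $f\cdot(u-x)\ge(\inf f)\,\tilde u$ pointwise. The claim follows from (2). ∎

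### A.3 Proof of Proposition 1

Let $R$ be the ratio of the upper and lower bounds on the prior density. It suffices to show that optimal policies are $5\epsilon$-optimistic for large $T$.

If the prior is independent across strategies, each strategy's posterior is $R$-close to its $\nu_y$. By Lemma 3 its Gittins index lies in $[U-3\epsilon,U+2\epsilon]$, which gives the result.

Now let $S=\{1,2\}$. Suppose that after some history $U_1\ge U_2+5\epsilon$, but an optimal policy $\pi$ plays $2$. Let $x=U_2+2\epsilon$. Draw in advance the sequence of future observations for each strategy, with payoffs $(X_k)$ for $1$ and $(Y_l)$ for $2$.

Conditional on the *entire* sequence for one strategy and a finite initial part of the sequence for the other, the belief about the latter strategy is $R$-close to the corresponding $\nu_{y'}$. Indeed, its density is proportional to an average of the prior density over the former strategy's parameter.

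Let $\rho$ be the rule of Lemma 3(b) for strategy $1$. Policy $\pi'$ plays $1$ for $\rho$ periods. It then follows $\pi$ from the beginning, skipping the plays of $1$ already made and giving $\pi$ their recorded outcomes.

Under $\pi$, let $b_k$ be the number of plays of $2$ before the $k$-th play of $1$, and let $a_l$ be the number of plays of $1$ before the $l$-th play of $2$. These numbers may be infinite. Under $\pi'$, $b_k$ becomes $0$ for $k\le\rho$ and is otherwise unchanged, while $a_l$ becomes $\max\{a_l,\rho\}$. Subtracting $x$ from every period's payoff, the gain from $\pi'$ is
$$\mathbb E\sum_{k\le\rho}w_k\beta^{k-1}(X_k-x)\;-\;\mathbb E\sum_{l\ge1}z_l\beta^{l-1}(Y_l-x),\tag{6}$$
where $w_k=1-\beta^{b_k}$ and $z_l=(\beta^{a_l}-\beta^\rho)^+$.

The weights $w_k$ are nondecreasing, and $w_1>0$ because $\pi$ starts with $2$. Each $w_k$ is determined by sequence $2$ and the first $k-1$ terms of sequence $1$. With $w_0=0$, the first expectation in (6) equals
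$$\sum_{n\ge1}\mathbb E\Big[(w_n-w_{n-1})\sum_{k=n}^{\rho}\beta^{k-1}(X_k-x)\Big].$$
By Lemma 3(b), every term is nonnegative and the first is positive.

The weights $z_l\in[0,1]$ are nonincreasing. Each is determined by sequence $1$ and the first $l-1$ terms of sequence $2$. So for $c\in(0,1)$, the number $\tau_c=\#\{l:z_l>c\}$ is a stopping time, possibly zero, conditional on sequence $1$. The second expectation in (6) equals
$$\int_0^1\mathbb E\sum_{l\le\tau_c}\beta^{l-1}(Y_l-x)\,dc,$$
which is at most $0$ by Lemma 3(a). Hence $\pi'$ is strictly better than $\pi$, a contradiction. ∎

## B Proofs of the Other Results Stated in the Main Text

Throughout, we draw for each $s$ an independent i.i.d. sequence of action profiles from the social distribution. Both agents meet its $n$-th term on their $n$-th use of $s$. This gives each agent's history its correct distribution, since the next unused term is independent of the past. Write $U_{p,s}(n)$ for the optimistic payoff after $n$ uses of $s$.

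### B.1 Proof of Lemma 1

Let $n_p(s,k)$ be the number of times $p$ plays $s$ before her $k$-th play of $s^*$, or in total if that play never occurs. Set $n_p(s,0)=0$. We claim that if $j$ plays $s^*$ at least $k$ times, then $n_i(s,k)\le n_j(s,k)$ for all $s\ne s^*$. It follows that $i$'s $k$-th play of $s^*$ occurs no later than $j$'s, which proves the lemma.

Suppose the claim holds for $k-1$ and fails for $k$ and $s$. Consider the moment when $i$ plays $s$ for the $(n_j(s,k)+1)$-th time. Since $n_i(s,k-1)\le n_j(s,k)<n_i(s,k)$, she has played $s^*$ exactly $k-1$ times. So her common reports for $s^*$ and $s$ are those that $j$ has at her $k$-th play of $s^*$. This contradicts the hypothesis. ∎

### B.2 Proof of Theorem 1

Choose $\bar\beta$ so that each player is $M/3$-optimistic at her own level, and let $c=M/(3d)$. By (3), both are $2M/3$-optimistic at level $L_j$. We compute all optimistic payoffs at this level.

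Take $y_i$, $y_j$, and $s$ as in Lemma 1. Define a social distribution $\sigma$ as follows.

- On $F_j[s^*]$, use a maximizer for $U_{j,s^*}$. On $E_{i,s^*}$, use $i$'s empirical distributions.
- On $F_i[s]$, use a maximizer for $U_{i,s}$. On $E_{j,s}$, use $j$'s empirical distributions.
- On $F_j[s']$ for $s'\notin\{s^*,s\}$, use $j$'s empirical distributions. Elsewhere $\sigma$ is arbitrary.

These sets are disjoint. The agents have the same functions $D_h$ on $C_{s^*}\cup C_s$, so $\sigma$ is feasible in the maximization defining $U_{i,s^*}$ and in those defining every $U_{j,s'}$. Since $j$ plays $s^*$, for all $s'$,
$$u_j(s^*,\sigma)=U_{j,s^*}\ge U_{j,s'}-2M/3\ge u_j(s',\sigma)-2M/3 .$$
By (1),
$$U_{i,s^*}\ge u_i(s^*,\sigma)\ge u_i(s,\sigma)+M=U_{i,s}+M .$$
So $i$ does not play $s$, and Lemma 1 applies. ∎

### B.3 Proof of Proposition 2

Choose $\sigma$ with $G_i(\sigma)<0<G_j(\sigma)$. Fix $p$ and $s$, and call $h\in F_p[s]$ *active* if it is reported with positive probability under $\sigma$. Changing $\sigma$ at inactive sets does not change the distribution of reports, and so does not change $u_p(s,\cdot)$. Whether $h$ is reported does not depend on the action at $h$. Hence, almost surely, $\hat\theta_h\to\sigma_h$ and $n_h/n$ has a positive limit at each active $h$.

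Fix $\epsilon>0$. Almost surely, for all large $L$,
$$U_{p,s}(n)\ge u_p(s,\sigma)-\epsilon\ \text{ for all }n,\qquad U_{p,s}(n)\le u_p(s,\sigma)+\epsilon\ \text{ for all }n\ge L^2.$$
For the first inequality, use the feasible point $\hat\theta$ when $n$ is large, and $\sigma$ for the finitely many other $n$. The second follows from Pinsker's inequality.

By Proposition 1, with probability tending to one, each strategy that is not a best response is played at most $\lceil L^2\rceil$ times. Finally, $(1-\gamma)L^2\le e^{-L}L^2\to0$. ∎

### B.4 Proof of Theorem 2

Let $\sigma'\to\sigma$ be the social distribution along the sequence, and let $x_p=u_p(s^*,\sigma)$. Both policies are $o(1)$-optimistic. By (1), $v_j\ge x_j+M$.

Write $K(q\|\theta)=\sum_h\mathrm{KL}(q_h\|\theta_h)$ and
$$W_{p,s}(q,r)=\max\{u_p(s,\theta):K(q\|\theta)\le r\},\qquad r\in[0,\infty].$$
Then $U_{p,s}(n)=W_{p,s}(\hat\theta,L/n)$.

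The function $W_{p,s}$ is continuous on its compact domain. It is upper semicontinuous because $K$ is lower semicontinuous. It is lower semicontinuous at $r=0$ because $\theta=q$ is always feasible. At $r>0$, a maximizer can be approximated by interior points $\theta$ with $K(q\|\theta)<r$, and these stay feasible nearby.

Hoeffding's inequality for $n\ge\sqrt L$, and continuity at $r=\infty$ for smaller $n$, give
$$\sup_n\big|U_{p,s}(n)-W_{p,s}(\sigma,L/n)\big|\to0\quad\text{in probability.}\tag{7}$$

**Step 1: $I_j>\bar I_i$.** Since $x_i<v_i$, we have $\bar I_i>0$. Suppose $I_j$ is finite. Changing $\sigma$ on $F_j[s^*]$ to a minimizer makes $s^*$ a best response for $j$, so it then pays $i$ more than $v_i$. Moving slightly back toward $\sigma$ preserves this and makes the divergence on $F_i[s^*]$ less than $I_j$.

**Step 2: Ordinary experiments by $i$.** Let $0<t<1/\bar I_i$, so that $W_{i,s^*}(\sigma,1/t)>v_i$. By (7), with probability tending to one, no other strategy is played more than $\lceil L^2\rceil$ times before $s^*$ has been played $tL$ times. Since $\gamma^{L^2}\to1$,
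$$\phi_i\ge(1-\gamma)L\,\big(1/\bar I_i-o(1)\big).\tag{8}$$

**Step 3: An upper bound for $j$.** Fix $\epsilon\in(0,M/4)$. Let $B_s$ be the event that $U_{j,s}(n)\le x_j+2\epsilon$ for some $n$, and let $B=\bigcap_{s\ne s^*}B_s$. Let $N(z)$ be the first $n$ with $U_{j,s^*}(n)<z$.

If $W_{j,s^*}(\sigma,1/t)<z$, Hoeffding's inequality gives $\mathbb EN(z)\le tL+O(1)$. In particular $\mathbb EN(x_j+\epsilon)=O(L)$. For any $t>1/I_j$, the bound applies to some $z<v_j$.

Take such a $z$, some $z'\in(z,v_j)$, and a best response $b$ of $j$ to $\sigma$. If $U_{j,b}(n)>z'$ for all $n$, then $j$ plays $s^*$ at most $N(z)$ times. By (7) this condition fails with probability $o(1)$, independently of the sequence for $s^*$. Outside $B$, she plays $s^*$ at most $N(x_j+\epsilon)$ times in any case. Therefore
$$\phi_j\le(1-\gamma)L\,\big(1/I_j+o(1)\big)+\mathbb P(B).\tag{9}$$

**Step 4: When $i$ gets stuck.** Let $\hat B_s$ be the event that $U_{j,s}(n_s)\le x_j+3\epsilon$ for some $n_s\le L^2$, and let $\hat B=\bigcap_{s\ne s^*}\hat B_s$. On $\hat B$, modify $\sigma$ for each $s\neq s^*$ by using a maximizer for $U_{i,s}(n_s)$ on $F_i[s]$ and $j$'s empirical distributions after $n_s$ uses on $E_{j,s}$. At this profile $G_j\ge-3\epsilon$, so (1) gives $U_{i,s}(n_s)\le x_i-M$ for every $s\ne s^*$.

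Independently of $\hat B$, and with probability tending to one, $U_{i,s^*}(n)\ge x_i-\epsilon$ for all $n$. Then $i$ plays $s^*$ in all but $|S|L^2$ periods. Hence
$$\phi_i\ge(1-o(1))\,\mathbb P(\hat B).\tag{10}$$

**Step 5: $\mathbb P(B)\le o(1)\,\mathbb P(\hat B)$.** Both probabilities are products over $s$. If $u_j(s,\sigma)\le x_j+2\epsilon$, then $\mathbb P(\hat B_s)\to1$ by (7). So it suffices to show $\mathbb P(B_s)\le o(1)\,\mathbb P(\hat B_s)$ for the other strategies, which include $b$.

Call $(n,q)$ *bad* if $q$ is a possible vector of empirical distributions after $n$ uses of $s$ and $W_{j,s}(q,L/n)\le x_j+2\epsilon$. There is $c>0$ such that, far enough along the sequence, every bad pair satisfies
$$n\ge cL,\qquad K(q\|\sigma')\ge c,\qquad nK(q\|\sigma')\ge(1+c)L.\tag{11}$$
The first inequality follows from continuity at $r=\infty$, and the second from $u_j(s,q)\le x_j+2\epsilon$. The third holds because (3) gives $W_{j,s}(q,(1+c)L/n)<u_j(s,\sigma')$ for small $c$.

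Let $k=\sum_h|A_h|$. By the method of types (Cover and Thomas, 2006, Section 11.1), there are at most $(n+1)^k$ vectors $q$ for each $n$. Each has probability between $(n+1)^{-k}e^{-nK(q\|\sigma')}$ and $e^{-nK(q\|\sigma')}$.

Given a bad pair, let $n'=\lfloor\min\{(1-\alpha)n,L^2\}\rfloor$ for a small fixed $\alpha>0$. Form an empirical vector $q'$ for $n'$ observations by rounding down $n'q_h(a)$ for all actions except the most frequent one at each $h$, which takes the remainder. By (3) and uniform continuity, $W_{j,s}(q',L/n')\le x_j+3\epsilon$. So observing $q'$ after $n'$ uses implies $\hat B_s$.

Uniformly over bad pairs, $q'\le(1+o(1))q$ coordinatewise. Write $K$ as cross-entropy minus entropy. Continuity of entropy and (11) then give $n'K(q'\|\sigma')\le(1-\alpha/2)\,nK(q\|\sigma')$. Consequently
$$e^{-nK(q\|\sigma')}\le(n+1)^ke^{-\alpha cn/2}\,\mathbb P(\hat B_s).$$
Summing over bad pairs,
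$$\mathbb P(B_s)\le\mathbb P(\hat B_s)\sum_{n\ge cL}(n+1)^{2k}e^{-\alpha cn/2}=o(1)\,\mathbb P(\hat B_s).$$
With (8), (9), and (10), this gives $\limsup\phi_j/\phi_i\le\bar I_i/I_j$.

**Step 6: Balanced sequences.** By (11),
$$\mathbb P(B)\le\sum_n(n+1)^ke^{-\max\{cn,(1+c)L\}}=o(e^{-L}).$$
This is $o(1-\gamma)$ when $(1-\delta)/(1-\gamma)$ is bounded. For small $\epsilon$, this estimate and Steps 2 and 3 use only that $s^*$ is not a best response, so they apply to both players. If $I_p=\bar I_p$, then $\phi_p/((1-\gamma)L)\to1/I_p$. ∎

### B.5 Proof of Theorem 3

Following FH, associate with a possibly randomized stopping time $\tau$ the *synthetic distribution* over observations,
$$\alpha(o)=\mathbb E[\ell_\tau(\theta)\,\mathbb P_\theta(o)]\,/\,\mathbb E[\ell_\tau(\theta)].$$
It has full support, and the Gittins index is the highest expected payoff against a synthetic distribution.

Fix a strategy and a sequence of past common reports. Let $\mathcal A_p$ be the set of synthetic distributions for an agent with $p$'s prior who sees only common reports. Randomization makes this set convex. It is also the set of common-report marginals of $p$'s actual synthetic distributions. The reason is that her private reports are independent of play on $C_s$, so they act only as a randomizing device.

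**Step 1: Each point of $\mathcal A_i$ is within $\lambda/2$ of a point of $\mathcal A_j$, and conversely.**

Under (a), updating on the same data preserves the bound on the density. The same stopping time therefore gives $\alpha_i\ge(1-\lambda/2)\alpha_j$, so $\|\alpha_i-\alpha_j\|\le\lambda/2$.

Under (b), take $5\epsilon<\lambda/2$ and a neighborhood on which one constant $m$ serves. By Lemma 3 there is $\bar\beta<1$ such that, for $\beta\ge\bar\beta$, the two priors give Gittins indices within $5\epsilon$ of each other. This holds for all data and every payoff function $u$ from common reports to $[0,1]$. For $\alpha\in\mathcal A_i$, the minimax theorem gives
$$\inf_{\alpha'\in\mathcal A_j}\|\alpha-\alpha'\|=\max_u\Big(u\cdot\alpha-\sup_{\alpha'\in\mathcal A_j}u\cdot\alpha'\Big)\le5\epsilon .$$
The same holds with the players exchanged.

For $\beta<\bar\beta$, shrinking the neighborhood makes the two posteriors at each $h$ weakly close, uniformly over all data. For large $n_h$ this follows from (5), applied with a small $r$. The remaining count vectors are finite in number, and Bayes' rule is weakly continuous for each. So for any fixed $t$, the two laws of the next $t$ common reports can be made uniformly close in total variation. Later periods have total weight at most $\bar\beta^t/(1-\bar\beta)$, and $\mathbb E\ell_\tau\ge1$. Choosing $t$ large and then the neighborhood small, the same stopping time gives synthetic distributions within $\lambda/2$.

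**Step 2: The hypothesis of Lemma 1 holds.** Take $y_i$, $y_j$, and $s$ as in that lemma.

For $s^*$, choose a synthetic distribution attaining $j$'s index, and one for $i$ whose common marginal is within $\lambda/2$ of it. For $s$, choose one attaining $i$'s index, and one for $j$ whose common marginal is within $\lambda/2$. For every other strategy, choose any synthetic distribution for $j$, and give $i$ any full-support distribution with the same common marginal.

Spread the probability of each observation uniformly over the action profiles that produce it. For each player, take the product across strategies, with independent uniform play at all remaining information sets. This yields two totally mixed correlated profiles whose marginals on $\mathcal H_{-ij}$ are within $\lambda$.

Against $j$'s profile, $s^*$ earns its Gittins index and every other strategy earns at most its index. So $s^*$ is a best response for $j$. By $\succsim_\lambda$, it is strictly better than $s$ for $i$ against her profile. There $s$ earns its index and $s^*$ earns at most its index, so $i$ does not play $s$. ∎

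### B.6 Proof of Theorem 4

The strategies are **Out**, **A**, and $s^*$. **Out** pays $0$ and reveals nothing. **A** and $s^*$ each reveal a separate binary action of a third party, with success probabilities $\theta$ and $\xi$. Strategy **A** pays $2\theta-1$ to $j$ and $2\theta-3$ to $i$.

**Part (a).** Let $s^*$ pay $-\kappa/10$ to $j$ and $-\kappa/20$ to $i$. Both compatibility relations hold because $s^*$ is never a best response for $j$. Player $i$ always plays **Out**. The prior density is $1+\kappa(2\theta-1)(2\xi-1)$, so $\theta$ is uniform.

Consider $j$'s problem without $s^*$. After $n\ge1$ failures her belief is $\mu_n=\mathrm{Beta}(1,n+1)$. The Gittins index of **A** at $\mu_n$ is continuous in $\beta$, negative at $0$, and positive near $1$. Choose $\beta_n$ at which it is zero, and let $\tau$ attain it. Since $\mu_n$ concentrates at $0$, (2) implies $\beta_n\to1$.

We have $\int(2\theta-1)\ell_\tau\,d\mu_n=0$ and $\ell_\tau\ge1$. So for every strictly increasing integrable $w$,
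$$\int(2\theta-1)\,\ell_\tau\,w\,d\mu_n\ge\int(2\theta-1)\big(w(\theta)-w(\tfrac12)\big)\,d\mu_n>0.\tag{12}$$
Taking $w=(1-\theta)^{k-n}$ shows that the index is positive after $k<n$ failures.

Suppose that at $\beta_n$ an optimal policy of $j$ never plays $s^*$. It is then optimal in the problem without $s^*$, so it reaches $\mu_n$ with positive probability and has continuation value $0$ there. At that history, consider playing $s^*$ once, using **A** until $\tau$ if $s^*$ succeeds, and otherwise playing **Out**. Given $\theta$, success has probability $w(\theta)=\frac12+\frac\kappa6(2\theta-1)$. By (12), the deviation earns at least
$$-\frac\kappa{10}+\frac{\beta_n\kappa}6\int(2\theta-1)^2d\mu_n\ \longrightarrow\ \frac\kappa{15}>0 .$$
This is a contradiction for large $n$. So $j$ plays $s^*$ with positive probability against every totally mixed distribution.

**Part (b).** Let $s^*$ pay $2\xi-1$ to $j$ and $2\xi-\frac34$ to $i$. If $s^*$ is a best response for $j$ then $\xi\ge\frac12$, so both compatibility relations hold. At $\sigma=(\theta,\xi)=(\frac12,\frac14)$ we have $G_i(\sigma)<0$ and $\bar I_i<\infty$.

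*The prior.* List the rationals in $(0,1)$ other than $\frac14$ and $\frac12$ as $q_1,q_2,\dots$. We choose weights and horizons in the order $p_1=1,T_1,p_2,T_2,\dots$, with $0<p_{n+1}\le\frac12\min\{p_n,1/T_n\}$. Set
$$\theta_n^\pm=\tfrac12\pm T_n^{-0.6},\qquad\xi_n^\pm=\tfrac14\pm T_n^{-0.1},$$
with the $T_n$ chosen so that these points are distinct and irrational.

The marginal of $\theta$ gives weight proportional to $p_n$ to each of $q_n,\theta_n^+,\theta_n^-$. The marginal of $\xi$ does the same for $q_n,\xi_n^+,\xi_n^-$. Both have full support. The density with respect to their product is $1+\kappa\zeta\zeta'$ at $(\theta_n^\zeta,\xi_n^{\zeta'})$, for signs $\zeta,\zeta'$, and is $1$ elsewhere.

Fix $n$, write $T=T_n$, drop the subscript $n$, and take $\delta=1$ and $\gamma=\beta=1-1/T$. Constants below depend only on $\kappa$ and the choices made before $T_n$. Atoms from later stages have probability $O(1/T)$ and affect values by $O(1)$. Let $P$ be the total probability of the four points $(\theta^\pm,\xi^\pm)$. It is bounded below by a positive constant. Let $V^0$ be $j$'s expected full-information value when the payoff of **A** at $\theta^\pm$ is replaced by $0$.

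*A lower bound on $j$'s value.* She can sample **A** and $s^*$ for $\lceil T^{0.3}\rceil$ periods each. By Hoeffding's inequality, with error probability $O(1/T)$ this identifies both parameters, except that it does not separate $\theta^+$ from $\theta^-$. On the four points she then plays **A** if $\xi=\xi^+$ and **Out** otherwise. Elsewhere she plays a strategy that attains $V^0$, using **Out** rather than **A** at $\theta^\pm$. So her value is at least
$$V^0+P\kappa T^{0.4}-O(T^{0.3}).\tag{13}$$

*An upper bound.* For any policy, let $a(\theta,\xi)$ be the lifetime share of **A**. It equals the probability that **A** is the agent's last play. By the chain rule, the Kullback-Leibler divergence between the laws of a lifetime at two parameters is the sum, over strategies, of the expected number of uses times the one-period divergence.

Between $(\theta^+,\xi)$ and $(\theta^-,\xi)$ this divergence is $O(T^{-0.2})$. Pinsker's inequality gives $|a(\theta^+,\xi)-a(\theta^-,\xi)|=O(T^{-0.1})$. Given any $\xi$ other than $\xi^\pm$, the points $\theta^+$ and $\theta^-$ are equally likely. Hence the value of the policy is at most
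$$V^0+P\kappa T^{0.4}\big[a(\theta^+,\xi^+)-a(\theta^+,\xi^-)\big]+O(T^{0.3}).\tag{14}$$

*The comparison.* By (13) and (14), the bracket exceeds $\frac12$ for an optimal policy when $T$ is large. Let $\sigma_n=(\theta^+,\xi^+)$. The divergence of the lifetime law at $\sigma_n$ from that at $(\theta^+,\xi^-)$ is then at least $\frac12$, by Pinsker's inequality. It also equals $T\phi_j\cdot O(T^{-0.2})$. So $T\phi_j\ge cT^{0.2}$ against $\sigma_n$, for a constant $c>0$.

Player $i$ can sample $s^*$ for $\lceil T^{0.1}\rceil$ periods and then commit to $s^*$ or **Out**. This loses $O(T^{0.1})$ relative to full information, so her optimal policy loses no more. The point $\sigma_n$ has prior probability bounded below, and each use of $s^*$ there costs her at least $\frac15$. So $T\phi_i=O(T^{0.1})$ against $\sigma_n$.

Choose $T_n\ge n$ so large that $\phi_i/\phi_j<1/n$. Then $\sigma_n\to\sigma$, as required. Optimal policies depend only on $\beta$, and lifetime play under a fixed policy is continuous in $\gamma$. So the conclusion also holds with $\delta$ slightly below $1$ and $\gamma=\beta/\delta$. ∎
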